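\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{color}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\definecolor{shade}{gray}{0.85}
\newcommand\shadebox[1]{\par\medskip\noindent\colorbox{shade}{\begin{minipage}{0.98\textwidth}#1\end{minipage}}\par\medskip}

\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{result}{Result}
\theoremstyle{definition}
\newtheorem{procedure}{Procedure}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\wt}{\mathit{wt}}
\newcommand{\east}{\mathit{east}}
\newcommand{\north}{\mathit{north}}

\begin{document}

\title[Parametrised Eulerian posets need not be Peck]{Counterexamples to the Peck conjecture for parametrised Eulerian posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
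We disprove Shankar's conjecture that the refinement posets $\Q_{n,\ell}$, whose rank sizes are the parametrised Eulerian numbers, are always Peck. For every $\ell\geq 301$ and every $n$ beyond an absolute constant, $\Q_{n,\ell}$ is not Sperner if $n$ is even and is not $2$-Sperner if $n$ is odd. In particular it has no symmetric chain decomposition. The antichains and the thresholds are explicit.
\end{abstract}

\maketitle

\section{Introduction}

The posets $\Q_{n,\ell}$ are defined by Shankar in section 1 of \cite{Sh26}. Their rank sizes obey the recurrence of the Eulerian numbers with both coefficients raised to the power $\ell$. The rank polynomials are palindromic and, by a theorem of Alexandersson, real-rooted (see \cite[Introduction and Theorem C]{Sh26}). Hence the posets are rank-symmetric and rank-unimodal. Shankar proves that $\Q_{n,1}$ has a symmetric chain decomposition, conjectures that $\Q_{n,\ell}$ is Peck for every $\ell$, and reports computations that support even a symmetric chain decomposition \cite[section 5.3]{Sh26}. Here we show that the conjecture is false (see Result \ref{res}).

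To be precise, call $f:[n]\to[n]$ \emph{subexceedant} if $f(t)\leq t$ for all $t$. The \emph{kernel} of $f$ is the partition of $[n]$ into the nonempty fibers of $f$. The \emph{leaders} of a set partition are the minima of its blocks. The elements of $\Q_{n,\ell}$ are the tuples $x=(f_1,\ldots,f_\ell)$ of subexceedant functions whose kernels all have the same set of leaders $B(x)$. We put $(f_1,\ldots,f_\ell)<(g_1,\ldots,g_\ell)$ if the kernel of $g_c$ properly refines the kernel of $f_c$ for every $c$. This poset is graded, and $x$ has rank $|B(x)|-1$ \cite[Theorem A]{Sh26}.

A graded poset is \emph{$r$-Sperner} if no union of $r$ antichains is larger than the union of its $r$ largest ranks, and \emph{Sperner} means $1$-Sperner. It is \emph{Peck} if it is rank-symmetric, rank-unimodal, and $r$-Sperner for all $r$. Any poset with a symmetric chain decomposition is Peck.

\shadebox{
\begin{conjecture}[{\cite[Conjecture 1]{Sh26}}]\label{con}
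$\Q_{n,\ell}$ is Peck whenever $n\geq1$ and $\ell\geq2$.
\end{conjecture}
}

\begin{example}\label{four}
The two middle ranks of $\Q_{4,\ell}$ are divided among the possible sets of leaders as follows.
\[
\begin{array}{c|ccc|ccc}
B(x)&\{1,2\}&\{1,3\}&\{1,4\}&\{1,2,3\}&\{1,2,4\}&\{1,3,4\}\\ \hline
\text{number of }x&4^\ell&4^\ell&3^\ell&3^\ell&4^\ell&4^\ell
\end{array}
\]
Take the elements of rank $1$ for which $2$ is not a leader, together with the elements of rank $2$ for which $2$ is a leader. This set has $3^\ell$ more elements than either rank. It is not an antichain, however.
\end{example}

Our counterexamples come from repairing sets of this kind.

\begin{procedure}\label{pro}
Fix two consecutive ranks of $\Q_{n,\ell}$.
\begin{enumerate}
\item Collect the elements $x$ of the lower rank with $2\notin B(x)$ and the elements $y$ of the upper rank with $2\in B(y)$.
\item Define the \emph{type} of such an $x$ to be its tuple of kernels. Define the type of such a $y$ to be the tuple obtained from its kernels by merging, in each of them, the blocks of $1$ and $2$.
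\item For each type, discard either all of its lower elements or all of its upper elements, whichever are fewer (the lower ones in case of a tie).
\end{enumerate}
\end{procedure}

The idea of assembling a large antichain from parts of two adjacent ranks, selected according to block sizes, is due to Canfield \cite{Ca78}. He used it to show that large partition lattices are not Sperner (see also Shearer \cite{She79}). His result does not carry over by itself to the present weighting of set partitions, since $\Q_{n,1}$ is Peck. We prove:

\shadebox{
\begin{result}\label{res}
There is an absolute constant $n_0$ such that, for all $\ell\geq301$ and $n\geq n_0$, the poset $\Q_{n,\ell}$ is not Sperner if $n$ is even and is not $2$-Sperner if $n$ is odd. For $\ell\geq10^4$ this holds for all $n\geq10^9$. In particular, Conjecture \ref{con} is false.
\end{result}
}

We do not decide whether $\Q_{n,\ell}$ is always Peck when $2\leq\ell\leq300$. We do show that the normalized matching property, the usual route to a symmetric chain decomposition, fails for every $\ell$ once $n\geq300$ (Claim \ref{nm}).

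Informally, the threshold for $\ell$ comes from a competition between two small quantities. Let $\beta$ be the positive root of $\beta(\beta-1)=2\ell$, fix $\ell$, and measure everything as a fraction of the largest rank. Step (1) of Procedure \ref{pro} produces a surplus of order at least $n^{-\beta}$. On the other hand, the block of $1$ typically has about $\log n$ elements in the type of a lower element, and about $2\log n$ elements in the type of an upper element. The two kinds of elements therefore seldom share a type, and step (3) discards a fraction of order at most $n^{-\ell/12}$. Since $\beta$ grows only like $\sqrt{2\ell}$, the surplus wins for large $\ell$.

\subsection{Contents}

The remaining sections have the following roles.
\begin{itemize}
\item In section 2 we encode sets of leaders by weighted lattice paths.
\item In section 3 we prove two inequalities for a single path.
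\item In section 4 we bound the surplus from below.
\item In section 5 we bound the number of discarded elements from above.
\item In section 6 we compare the two bounds and deduce Result \ref{res}.
\end{itemize}
From \cite{Sh26} we need only that $\Q_{n,\ell}$ is graded and that its rank sizes are unimodal. The path model of section 2 is also taken from that paper, and we include the short verification.

\section{Leaders, paths, and weights}

\emph{Throughout, $\ell$ is a positive integer and $\beta=(1+\sqrt{1+8\ell})/2$, so that $\beta\geq2$ and $\beta(\beta-1)=2\ell$.}

A \emph{path} is a lattice path through points with positive integer coordinates, made of East steps and North steps. An East step leaving $(i,j)$ has \emph{weight} $j$, and a North step leaving $(i,j)$ has weight $i$. Let $\east(P)$ and $\north(P)$ be the products of the weights of the East steps and of the North steps of $P$, and let $\wt(P)=\east(P)\,\north(P)$. Reflection in the diagonal $i=j$ preserves the weight of every step.

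\begin{definition}
The path of a set partition of $[n]$ starts at $(1,1)$ and has one step for each $t=2,\ldots,n$. This step is North if $t$ is a leader and East otherwise. The path of $x\in\Q_{n,\ell}$ is the common path of its kernels.
\end{definition}

\begin{claim}\label{count}
Let $P$ be a path with $n-1$ steps that starts at $(1,1)$. Exactly $\east(P)$ partitions of $[n]$ have path $P$, and each of them is the kernel of exactly $\north(P)$ subexceedant functions.
\end{claim}
\begin{proof}
If the step for $t$ leaves $(i,j)$, then $i+j=t$ and there are $j$ leaders less than $t$. When $t$ is not a leader it may join the block of any one of these, which gives the first count. A subexceedant function with a given kernel amounts to a choice of distinct values $f(t)\leq t$ at the leaders. Choosing them in increasing order of $t$, we have $f(1)=1$ and then $t-j=i$ options at each leader $t>1$.
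\end{proof}

\begin{example}
The partition $\{1,2,4\},\{3\},\{5\}$ has the path $ENEN$, with weights $1,2,2,3$. Two partitions have this path, and each is the kernel of six subexceedant functions.
\end{example}

Let $a(i,j)$ be the sum of $\wt(P)^\ell$ over all paths from $(1,1)$ to $(i,j)$, and set $a(i,j)=0$ if $i=0$ or $j=0$. By Claim \ref{count}, $a(i,j)$ is the number of elements of rank $j-1$ in $\Q_{i+j-1,\ell}$. We have $a(i,j)=a(j,i)$ and
\begin{equation}\label{rec}
a(i,j)=j^\ell a(i-1,j)+i^\ell a(i,j-1)\qquad(i+j\geq3).
\end{equation}

\begin{definition}
For $i+j\geq3$, write $a(i,j)=a^E(i,j)+a^N(i,j)$ according to the first step of the path. The \emph{surplus} is $\Delta(i,j)=a^E(i,j)-a^N(i,j)$.
\end{definition}

Thus $a^E$ counts elements for which $2$ is not a leader and $a^N$ counts those for which it is. The function $\Delta$ satisfies the recurrence \eqref{rec} for $i+j\geq4$. Reflection gives $a^N(j,i)=a^E(i,j)$, so $\Delta(i,i)=0$ and
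\begin{equation}\label{gain}
a^E(i,j)+a^N(j,i)=a(i,j)+\Delta(i,j).
\end{equation}

\section{Properties of weighted paths}

For $i\geq j\geq1$ put $W(i,j)=(j-1)!\,j!\,j^{\,i-j}$.

\begin{claim}\label{heavy}
If $i\geq j$, then every path $P$ from $(1,1)$ to $(i,j)$ has $\wt(P)\leq W(i,j)$. If $i>j$, then some such path never returns to the diagonal and has $\wt(P)\geq W(i,j)/2$.
\end{claim}
\begin{proof}
We prove the first statement by induction on $i+j$, starting from $W(1,1)=1$. If $P$ ends with a North step, then
\[
\wt(P)\leq i\,W(i,j-1)=((j-1)!)^2\,i\,(j-1)^{i-j}\leq((j-1)!)^2\,j^{\,i-j+1}=W(i,j).
\]
Here we applied the AM--GM inequality to the number $i$ and $i-j$ copies of $j-1$, whose mean is $j$. If $P$ ends with an East step and $i>j$, then $\wt(P)\leq j\,W(i-1,j)=W(i,j)$. If $P$ ends with an East step and $i=j$, we reflect $P$ and use the first case.

For the second statement, begin with the step from $(1,1)$ to $(2,1)$. For $k=1,\ldots,j-1$, go from $(k+1,k)$ to $(k+2,k)$ and then to $(k+2,k+1)$. Finish with $i-j-1$ East steps. This path has weight
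\[
j^{\,i-j-1}\prod_{k=1}^{j-1}k(k+2)=\frac{j+1}{2j}\,W(i,j).\qedhere
\]
\end{proof}

\begin{claim}\label{recip}
Along any path from $(2,2)$ to $(u,v)$, the reciprocals of the weights of the steps add up to at least
\[
2\log\frac{\min(u,v)+1}{3}.
\]
\end{claim}
\begin{proof}
At a point whose smaller coordinate is $m$ and whose larger coordinate is $M$, define
\[
\Psi=2\left(1+\frac12+\cdots+\frac1m\right)+\frac Mm.
\]
A step that raises the larger coordinate, or either coordinate when $m=M$, has weight $m$ and increases $\Psi$ by $1/m$. A step that raises the smaller coordinate when $m<M$ has weight $M$ and changes $\Psi$ by
\[
\frac{2}{m+1}-\frac{M}{m(m+1)}=\frac{2m-M}{m(m+1)}\leq\frac1M,
\]
since $M(2m-M)\leq m^2$. So the sum of the reciprocals is at least $\Psi(u,v)-\Psi(2,2)$. With $m=\min(u,v)$, this difference is at least $2\sum_{k=3}^m 1/k\geq2\log((m+1)/3)$.
\end{proof}

\section{The Surplus}

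For $i+j\geq3$ define $\delta(i,j)\in[-1,1]$ by
\begin{equation}\label{delta}
\begin{aligned}
j^\ell a(i-1,j)&=\frac{1+\delta(i,j)}2\,a(i,j),\\
i^\ell a(i,j-1)&=\frac{1-\delta(i,j)}2\,a(i,j).
\end{aligned}
\end{equation}
The two equations are equivalent by \eqref{rec}. For $i>j$, the number $\delta(i,j)$ measures how strongly a path traced backward from $(i,j)$ is drawn toward the diagonal. We first bound it.

\begin{claim}\label{drift}
Suppose that $i\geq j$ and that $\tau=i+j-\beta-1$ is positive. Then
\[
\delta(i,j)\leq\frac{\beta(i-j)}{\tau}.
\]
\end{claim}
\begin{proof}
Put $X=i-j$ and use induction on $i+j$. If $X=0$, then $\delta(i,j)=0$ by symmetry. If $\beta X\geq\tau$, the bound is trivial. We may therefore assume that $X\geq1$ and $\beta X<\tau$. Then $\tau-1>0$, and $2j=\tau+\beta+1-X>3$ gives $j\geq2$. So the inductive hypothesis applies at $(i,j-1)$ and at $(i-1,j)$.

By \eqref{delta} at these two points,
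\begin{align*}
(1+\delta(i,j-1))\,a(i,j-1)&=2(j-1)^\ell a(i-1,j-1),\\
(1-\delta(i-1,j))\,a(i-1,j)&=2(i-1)^\ell a(i-1,j-1),
\end{align*}
and the right hand sides are positive. Consequently
\begin{equation}\label{odds}
\frac{1+\delta(i,j)}{1-\delta(i,j)}=\frac{j^\ell a(i-1,j)}{i^\ell a(i,j-1)}
=\left(1+\frac{X}{i(j-1)}\right)^{\ell}\cdot\frac{1+\delta(i,j-1)}{1-\delta(i-1,j)}.
\end{equation}

Set $\sigma=\tau+\beta-1=i+j-2$, so that $\beta X<\tau<\sigma$. By induction, the last fraction in \eqref{odds} is at most
\[
\frac{\tau-1+\beta(X+1)}{\tau-1-\beta(X-1)}=\frac{\sigma+\beta X}{\sigma-\beta X}.
\]
Since $4i(j-1)=(\sigma+2+X)(\sigma-X)\geq\sigma^2-X^2$, the logarithm of the other factor is at most $4\ell X/(\sigma^2-X^2)$. Moreover,
\begin{align*}
\log\frac{\tau+\beta X}{\tau-\beta X}-\log\frac{\sigma+\beta X}{\sigma-\beta X}
&=\int_\tau^\sigma\frac{2\beta X\,dz}{z^2-\beta^2X^2}\\
&\geq\frac{2\beta(\beta-1)X}{\sigma^2-X^2}=\frac{4\ell X}{\sigma^2-X^2}.
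\end{align*}
Hence \eqref{odds} is at most $(\tau+\beta X)/(\tau-\beta X)$, which says that $\delta(i,j)\leq\beta X/\tau$.
\end{proof}

\begin{claim}\label{surplus}
If $i\geq j\geq1$ and $n=i+j-1\geq2$, then
\[
\Delta(i,j)\geq2^{-\ell}(9n)^{-\beta}\,(i-j)\,a(i,j).
\]
\end{claim}
\begin{proof}
Write $T=i+j$ and $X=i-j$, and let
\[
\kappa_T=2^{-\ell}\big(9\max(1,T-2\beta)\big)^{-\beta}.
\]
As $\max(1,T-2\beta)\leq n$, it is enough to prove that $\Delta(i,j)\geq\kappa_TXa(i,j)$. We use induction on $T$. Both sides vanish when $X=0$, so let $X\geq1$.

First suppose that $T\leq2\beta+2$. If a path from $(1,1)$ to $(i,j)$ returns to the diagonal, reflect the part that precedes its first return. This is an involution that preserves weights and changes the first step, so such paths cancel in $\Delta(i,j)$. All other paths begin with an East step, because $i>j$. Claim \ref{heavy} now gives
\[
\Delta(i,j)\geq2^{-\ell}W(i,j)^\ell,\qquad a(i,j)\leq2^{T-2}W(i,j)^\ell.
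\]
The desired inequality follows, because
\[
X\,2^{T-2}\leq(T-2)2^{T-2}\leq3^{T-2}\leq9^\beta.
\]

Now suppose that $T>2\beta+2$, and put $z=T-2\beta-1>1$. The recurrence for $\Delta$, the inductive hypothesis, and \eqref{delta} yield
\begin{align*}
\Delta(i,j)&\geq\kappa_{T-1}\big((X-1)j^\ell a(i-1,j)+(X+1)i^\ell a(i,j-1)\big)\\
&=\kappa_{T-1}\big(X-\delta(i,j)\big)a(i,j).
\end{align*}
We apply Claim \ref{drift} with $\tau=z+\beta$, and then Bernoulli's inequality:
\[
X-\delta(i,j)\geq\frac{X}{1+\beta/z}\geq X\left(\frac{z}{z+1}\right)^\beta=X\,\frac{\kappa_T}{\kappa_{T-1}}.\qedhere
\]
\end{proof}

\section{Types and the Discarded Elements}

In this section $i\geq2$, $j\geq1$ and $n=i+j-1$. We run Procedure \ref{pro} on the ranks $j-1$ and $j$ of $\Q_{n,\ell}$. Its first step collects $a^E(i,j)+a^N(i-1,j+1)$ elements. Let $\mathbf{A}(i,j)$ be the set that remains at the end, and let $D(i,j)$ be the number of discarded elements.

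\begin{claim}\label{anti}
$\mathbf{A}(i,j)$ is an antichain.
\end{claim}
\begin{proof}
Suppose that $x<y$ are both collected in step (1). Each kernel of $y$ arises from the corresponding kernel of $x$ by splitting one block in two. The numbers $1$ and $2$ share a block in $x$ but not in $y$, so the two new blocks are those of $1$ and $2$. Thus $x$ and $y$ have the same type, and one of them is discarded.
\end{proof}

\begin{claim}\label{loss}
With $m=\min(i,j+1)$ we have
\[
D(i,j)\leq2^{-\ell-1}\left(\frac{3}{m+1}\right)^{13\ell/12}a(i,j+1).
\]
\end{claim}
\begin{proof}
A type is a tuple $(\pi_1,\ldots,\pi_\ell)$ of partitions with a common path $Ew$ that ends at $(i,j)$, where $w$ is a word in the letters $E$ and $N$. Let $b(\pi)$ be the number of elements other than $1$ and $2$ in the block of $\pi$ that contains them. There are $2^{b(\pi)}$ ways to split this block in two so that $1$ and $2$ are separated, and every resulting partition has the path $Nw$. By Claim \ref{count}, the numbers of lower and upper elements of the type are therefore
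\[
L=\north(Ew)^\ell,\qquad U=\north(Nw)^\ell\,2^{b(\pi_1)+\cdots+b(\pi_\ell)}.
\]
As in Chernoff's bound for the overlap of two measures \cite{Ch52}, we use $\min(L,U)\leq L^{1-s}U^s$. We take $s=13/24$. Summing over all types gives $D(i,j)\leq\sum_wF(w)^\ell$, where
\[
F(w)=\north(Ew)^{1-s}\,\north(Nw)^s\sum_{\pi\text{ with path }Ew}2^{s\,b(\pi)}.
\]

Let $P_w$ be the path that starts at $(2,2)$ and follows $w$. It ends at $(i,j+1)$. When $P_w$ is at $(u,v)$, the paths $Ew$ and $Nw$ are at $(u,v-1)$ and $(u-1,v)$ respectively. So $F(w)$ is a product with one factor for each step of $P_w$:
\begin{itemize}
\item For a North step leaving $(u,v)$ the factor is $u^{1-s}(u-1)^s$. By the weighted AM--GM inequality this is at most $u-s$.
\item For an East step leaving $(u,v)$, the new element joins one of $v-1$ blocks, exactly one of which contains $1$. The factor is $v-2+2^s$. This is at most $v-s$, since $2^{13/24}<1.456<35/24=2-s$.
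\end{itemize}
In both cases a step of weight $k$ has a factor of at most $k-s\leq ke^{-s/k}$. By Claim \ref{recip},
\[
F(w)\leq\wt(P_w)\left(\frac{3}{m+1}\right)^{2s}.
\]
Finally, the paths from $(1,1)$ to $(i,j+1)$ that pass through $(2,2)$ contribute $a(2,2)\sum_w\wt(P_w)^\ell$ to $a(i,j+1)$. Since $a(2,2)=2^{\ell+1}$, we get $\sum_w\wt(P_w)^\ell\leq2^{-\ell-1}a(i,j+1)$, and the claim follows.
\end{proof}

\begin{example}
In Example \ref{four} we have $(i,j)=(3,2)$. For $w=EN$ there is a single type, with $L=3^\ell$ and $U=4^\ell$. For $w=NE$ each $\pi_c$ is either $\{1,2,4\},\{3\}$ or $\{1,2\},\{3,4\}$. If the first partition occurs $k$ times, then $L=2^\ell$ and $U=2^k$. Thus
\[
D(3,2)=3^\ell+\sum_k\binom{\ell}{k}2^k=2\cdot3^\ell,
\]
which exceeds the surplus $\Delta(3,2)=3^\ell$. So the procedure gains nothing when $n=4$.
\end{example}

\section{The Main Theorem and its Proof}

\begin{theorem}\label{main}
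Suppose that
\begin{equation}\label{hyp}
n\geq4\cdot10^6\,(9n)^{24/(\beta-1)}.
\end{equation}
Let $r=1$ if $n$ is even and $r=2$ if $n$ is odd. Then $\Q_{n,\ell}$ is not $r$-Sperner.
\end{theorem}

\begin{proof}
The hypothesis forces $n>4\cdot10^6$ and $\beta>25$, and so $\ell>300$. Put $h=\lceil n/2\rceil$ and
\[
A=a(h+1,h+1-r),\qquad S=\Delta(h+1,h+1-r).
\]
Let $R$ be the total size of the $r$ largest ranks. The rank sizes are symmetric and unimodal, so $R=A$ if $n$ is even and $R=A+a(h,h)$ if $n$ is odd.

First suppose that $n=2h$. We use the antichain $\mathbf{A}(h+1,h)$. By \eqref{gain}, the number of elements collected in step (1) is
\[
a^E(h+1,h)+a^N(h,h+1)=R+S.
\]
We also note that $a(h+1,h+1)=2(h+1)^\ell A$, by \eqref{rec} and symmetry.

Now suppose that $n=2h-1$. We use the antichains $\mathbf{A}(h+1,h-1)$ and $\mathbf{A}(h,h)$. The two sets collected in step (1) are disjoint, and together they contain the whole middle rank. By \eqref{gain} their total size is
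\[
a^E(h+1,h-1)+a(h,h)+a^N(h-1,h+1)=R+S.
\]
From \eqref{rec} we have $a(h,h)=2h^\ell a(h,h-1)$ and $A\geq(h-1)^\ell a(h,h-1)$. As $h^2/(h-1)\leq h+2$, it follows that
\[
a(h,h+1)=a(h+1,h)=h^\ell a(h,h)+(h+1)^\ell A\leq3(h+2)^\ell A.
\]

For either parity, then, we have $r$ antichains $\mathbf{A}(i,j)$ obtained by discarding elements from a set of size $R+S$. Each of them has $\min(i,j+1)\geq h$ and $a(i,j+1)\leq3(h+2)^\ell A$. Claim \ref{loss} gives
\[
D(i,j)\leq\frac32\cdot2^{-\ell}\left(\frac{3^{13}(h+2)^{12}}{(h+1)^{13}}\right)^{\ell/12}A.
\]
We have $3^{13}=1594323$, $h+1>n/2$, and $\big((h+2)/(h+1)\big)^{12}<1.001$. So the fraction in parentheses is less than $3.2\cdot10^6/n$. Also $3/2<(5/4)^{\ell/12}$. Using \eqref{hyp} and $2\ell/(\beta-1)=\beta$, we conclude that
\[
D(i,j)<2^{-\ell}\left(\frac{4\cdot10^6}{n}\right)^{\ell/12}A\leq2^{-\ell}(9n)^{-\beta}A.
\]
On the other hand, Claim \ref{surplus} gives $S\geq r\,2^{-\ell}(9n)^{-\beta}A$. Fewer than $S$ elements are discarded in all, so the union of the $r$ antichains has more than $R$ elements.
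\end{proof}

\begin{proof}[Proof of Result \ref{res}]
The exponent $24/(\beta-1)$ is a strictly decreasing function of $\ell$, and it equals $1$ at $\ell=300$. Hence there is an $n_0$ such that \eqref{hyp} holds for $\ell=301$ and all $n\geq n_0$. The same $n_0$ then works for every larger $\ell$.

If $\ell\geq10^4$, then $\beta>141$ and the exponent is less than $1/5$. Since $(9\cdot10^9)^{1/5}<100$, inequality \eqref{hyp} holds at $n=10^9$, and therefore at every larger $n$.
\end{proof}

We end with a statement that covers all $\ell$. A graded poset has the \emph{normalized matching property} if, for each subset of a rank below the top, the elements covering it make up at least as large a fraction of the next rank as the subset does of its own. Together with rank-symmetry and rank-unimodality this implies a symmetric chain decomposition \cite{Gr77}. Spencer's argument for the partition lattice \cite{Sp74} adapts directly to show that this criterion cannot settle the remaining values of $\ell$.

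\begin{claim}\label{nm}
If $\ell\geq1$ and $n\geq300$, then $\Q_{n,\ell}$ does not have the normalized matching property.
\end{claim}
\begin{proof}
Choose $x$ of rank $1$ all of whose kernels have blocks of sizes $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$. Each kernel has at most $2^{\lceil n/2\rceil}$ refinements with three blocks, and each refinement is the kernel of at most $n^2$ subexceedant functions. So at most $(n^22^{\lceil n/2\rceil})^\ell$ elements cover $x$.

The paths from $(1,1)$ to $(n-1,2)$ have total weight $\sum_{t=2}^n(t-1)2^{n-t}<2^n$, so rank $1$ has fewer than $2^{n\ell}$ elements. The path $NNE\cdots E$ shows that rank $2$ has at least $3^{(n-3)\ell}$ elements. Normalized matching for $\{x\}$ would therefore require $n^22^{\lceil n/2\rceil}\geq3^{n-3}/2^n$. This implies $(9/8)^{n/2}\leq27\sqrt2\,n^2$, which is false for $n\geq300$.
\end{proof}

\end{document}
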